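\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\vec n}
\newcommand{\p}{\partial}
\newcommand{\Em}{\mathscr E_m}
\newcommand{\X}{\mathcal X_m}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}

\title[Orbital stability without nondegeneracy]
{Orbital stability without nondegeneracy for the equivariant
Chern--Simons gauged Landau--Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $m$--equivariant solutions of the Chern--Simons gauged
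Landau--Lifshitz equation in the plane. Jin, Seok and Yuan proved global
existence and orbital stability near a ground state for $m\ge2$ and $H^2$
data, under a nondegeneracy condition that they verified near the self-dual
point. We show that for real-analytic potentials no such condition is
needed. For every $m\ge1$ and every positive frequency, every ground state
is orbitally stable in the energy space, and nearby data give global
solutions. This covers the quadratic potential for all values of the
parameters. The main step is that the ground states of a given mass form
finitely many orbits. For $C^{3,1}$ potentials, global existence near every
ground state and stability of the set of ground states of a given mass hold
unconditionally. A single orbit is then stable unless it lies on an arc of
ground states of equal mass, and a generic potential admits no such arc.
\end{abstract}

\maketitle
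\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Coupling the Landau--Lifshitz equation to a Chern--Simons field attaches
magnetic flux to the deviation of the spin from its vacuum value. The
resulting planar model has solitary waves of nonzero degree. Their
stability was studied by Jin, Seok and Yuan \cite{JSY}, who adapted the
method of Gustafson and Shatah \cite{GS} for the ungauged equation.

The main theorem of \cite{JSY} gives global existence and orbital stability
near an equivariant ground state under three restrictions. The equivariance
index satisfies $m\ge2$, the data lie in $H^2$, and the Hessian of the
ground state satisfies a nondegeneracy condition (ND). The gauge field makes
this Hessian nonlocal, and (ND) is verified in \cite{JSY} only for the
quadratic potential in a sector near the self-dual point. We remove the
first two restrictions for all the potentials considered there. We remove
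the third for all analytic potentials, and for generic ones.

Stability of a \emph{set} of minimizers follows from compactness, as in
Cazenave--Lions \cite{CL}. To pass to a single orbit one has to separate
the minimizers from each other; see Garrisi--Georgiev \cite{GG}. For
one-dimensional Schr\"odinger equations, Garrisi--Liang \cite{GL} obtain
finiteness of the minimizers using the analyticity of a mass function. Our
argument is in the spirit of analytic bifurcation theory \cite{BT}. We show
that the ground states of a given frequency and mass lie locally on an
analytic curve, parametrized by the value of the profile at one large
radius. The radius is the same for all of them. So the non-isolated ground
states produce a subset of $\R$ that is both open and compact, hence empty.

For the flow we use the moving frames of Chang--Shatah--Uhlenbeck
\cite{CSU}; see \cite{GKT,Sh} for the energy-space theory near harmonic
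maps. As in \cite{JSY}, the gauge terms are treated as a source of order
zero. Where \cite{JSY} uses one derivative field, we use the pair of fields
of Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT}. One of the two always has
nonzero angular index, and this allows us to include $m=1$.

\subsection{The gauged system}
Let $\n=(0,0,1)$. For $u:\R^{2+1}\to\mathbb S^2$ and a gauge potential
$A_\mu$, put $D_\mu u=\p_\mu u+A_\mu\,\n\times u$ and
$F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$. The equations are
\begin{equation}\label{eq:system}
\begin{gathered}
D_0u=u\times D_jD_ju-V'(1-u_3)\,\n\times u,\qquad F_{12}=1-u_3,\\
F_{01}=\langle\n\times u,D_2u\rangle,\qquad
F_{02}=-\langle\n\times u,D_1u\rangle .
\end{gathered}
\end{equation}
We work in the Coulomb gauge, with $u\to\n$ and $A_0\to0$ at infinity. A
potential is called \emph{admissible} if
\[
V\in C^{3,1}([0,2]),\qquad V\ge0,\qquad V(0)=V'(0)=0 .
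\]
This is the class in the stability theorem of \cite{JSY}. The model case is
$V(s)=\kappa s^2$.

\subsection{Equivariance, energy, and ground states}
Let $R_\gamma$ be the rotation by $\gamma$ about $\n$, and let $(r,\chi)$
be polar coordinates. For an integer $m\ge1$, the energy space $\Em$
consists of the sphere-valued maps
\[
u=R_{-m\chi}v(r),\qquad u-\n\in H^1(\R^2),\qquad v(0+)=-\n .
\]
It carries the distance $d(u^1,u^2)=\|u^1-u^2\|_{H^1}$. We write
$\X^s=\{u\in\Em:u-\n\in H^s\}$. With
\[
\rho=1-v_3=\tfrac12|u-\n|^2,\qquad h(r)=\int_0^r\rho\,s\,ds,\qquad a=m-h,
\]
the energy and the mass are
\[
E(u)=\int_{\R^2}\Bigl\{\frac12|v_r|^2+\frac{a^2(1-v_3^2)}{2r^2}
+V(\rho)\Bigr\}dx,\qquad M(u)=\int_{\R^2}\rho\,dx .
\]
For $\omega>0$, a \emph{ground state} is a minimizer $\tilde u$ of
$H_\omega=E+\omega M$ on $\Em$. It gives the solitary wave
$R_{\omega t}\tilde u$. Its orbit is
$\mathcal O(\tilde u)=\{R_\gamma\tilde u:\gamma\in\R\}$. We denote by
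$\G(M_0)$ the set of ground states of $H_\omega$ with mass $M_0$.

\subsection{Main results}
A solution is called \emph{strong} if it takes values in $\X^2$ and
$u-\n\in C_tH^2\cap C^1_tL^2$. We first construct the flow on the whole
energy space.

\begin{thm}[Local well-posedness in the energy space]\label{thm:lwp}
Let $m\ge1$, let $V$ be admissible, and let $\mathcal K\subset\Em$ be
compact. There are $\sigma,T,C>0$ such that the following holds on
$\mathcal N=\{u_0\in\Em:d(u_0,\mathcal K)<\sigma\}$.
\begin{enumerate}
\item[(a)] Each $u_0\in\mathcal N\cap\X^2$ gives a unique strong solution
on $[-T,T]$, and $\|u(t)-\n\|_{H^2}\le C(1+\|u_0-\n\|_{H^2})$.
\item[(b)] The solution map has a unique continuous extension
$\mathcal N\to C([-T,T];\Em)$. The resulting maps solve the equation in
distributions and conserve $E$ and $M$.
\end{enumerate}
\end{thm}

Since strong solutions are unique, these local solutions agree on overlaps.
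So each $u_0\in\Em$ has a maximal solution, which is strong on its whole
lifespan if $u_0\in\X^2$. We call a set $\mathcal S\subset\Em$
\emph{stable} if for every $\varepsilon>0$ there is $\delta>0$ such that,
whenever $u_0\in\Em$ and $d(u_0,\mathcal S)<\delta$, the solution is global
and
\[
\sup_{t\in\R}d(u(t),\mathcal S)<\varepsilon .
\]
Thus stability includes global $H^2$ existence for nearby $H^2$ data.

\begin{thm}[Stability of every ground state]\label{thm:main}
Let $m\ge1$ and $\omega>0$, and let $V$ be admissible and real-analytic on
$[0,2]$. Then $\mathcal O(\tilde u)$ is stable for every ground state
$\tilde u$ of $H_\omega$. Moreover, the ground states of any given mass
form finitely many orbits.
\end{thm}

For the model potential this leaves no restriction on the parameters.

\begin{corollary}[The quadratic potential]\label{cor:quadratic}
Let $m\ge1$ and $V(s)=\kappa s^2$ with $\kappa\ge0$. For every $\omega>0$,
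every ground state has a stable orbit. If $\kappa<1$, there is
$\omega_*\in(0,2(1-\kappa)]$ such that ground states exist for
$0<\omega<\omega_*$ and do not exist for $\omega>\omega_*$. If
$\kappa\ge1$, there is no ground state for any $\omega>0$.
\end{corollary}

In particular, the corollary covers degree one, and the regime
$\omega/(1-\kappa)\to0$ left open in \cite{JSY}. Without analyticity we
have the following result. Condition (ND) is recalled in
Section~\ref{sec:hessian}.

\begin{thm}[General potentials]\label{thm:general}
Let $m\ge1$ and $\omega>0$, let $V$ be admissible, and let $\tilde u$ be a
ground state of mass $M_0$.
\begin{enumerate}
\item[(a)] The set $\G(M_0)$ is compact and stable. In particular, all data
near $\tilde u$ give global solutions.
\item[(b)] The orbit $\mathcal O(\tilde u)$ is stable unless $\tilde u$
lies on a nontrivial arc in $\G(M_0)$ whose points belong to distinct
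orbits. There is no such arc if $\tilde u$ satisfies \emph{(ND)}.
\item[(c)] Among the admissible potentials of class $C^4$, with the $C^4$
topology, there is a residual set for which every ground state, for every
$m\ge1$ and $\omega>0$, has a stable orbit.
\end{enumerate}
\end{thm}

Part (b) contains the stability theorem of \cite{JSY}.

\begin{remark}
We do not know whether the arcs in (b) can occur for some non-analytic
potential. So the stability of every single orbit for \emph{every}
admissible $V$ remains open. We also do not claim that ground states are
unique or that they satisfy (ND).
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:reduction} records the reduced equation and its
conservation laws. Theorem~\ref{thm:lwp} is proved in
Section~\ref{sec:lwp}. Section~\ref{sec:compact} treats compactness and
global existence. Section~\ref{sec:structure} describes the ground states
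of fixed mass and finishes the proofs. Sections~\ref{sec:compact}
and~\ref{sec:structure} use only Theorem~\ref{thm:lwp} and
Lemma~\ref{lem:fields}(a) from Section~\ref{sec:lwp}.

\section{Equivariant reduction and conservation laws}\label{sec:reduction}

Norms of radial functions are taken on $\R^2$ unless a measure is
indicated. Constants may depend on $m$ and $\|V\|_{C^{3,1}}$. We write
$C_B$ for a constant that also depends on a bound $\|u-\n\|_{H^1}\le B$.

For equivariant maps the gauge field can be eliminated
\cite[Section~2]{JSY}, by a computation valid for all $m\ge1$. The spatial
potential is azimuthal with component $h/r$, and
\[
A_0=k(r):=-\int_r^\infty a\,(1-v_3^2)\,\frac{ds}s .
\]
The system \eqref{eq:system} becomes
\begin{equation}\label{eq:main}
u_t=u\times\Delta u+\Gamma\,\n\times u,\qquad
\Gamma=\frac{h(2m-h)}{r^2}\,v_3-V'(\rho)-k .
\end{equation}
From now on we study \eqref{eq:main}. Since $h\le r^2$, we have
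$a\ge3m/4$ for $r\le1/2$. For $r\ge1/2$ we have
$(1-v_3^2)/r^2\le8\rho$. Hence
\begin{equation}\label{eq:coercive}
\|u-\n\|_{H^1}^2\le C\,(E(u)+M(u)).
\end{equation}

We use the Hardy operators
\[
\sA f(r)=\frac1{r^2}\int_0^rf\,s\,ds=\int_0^1f(tr)\,t\,dt,\qquad
\sT f(r)=\int_r^\infty f\,\frac{ds}s=\int_1^\infty f(tr)\,\frac{dt}t .
\]
Minkowski's inequality gives $\|\sT f\|_2\le\|f\|_2$ and
$\|D^j\sA f\|_2\le\|D^jf\|_2$ for $j\ge0$. Here $D^j$ denotes ordinary
Cartesian derivatives. The next lemma follows the coefficient estimates of
\cite{JSY}. It does not use the sign of $V$.

\begin{lemma}\label{lem:Gamma}
For $u\in\Em$ with $\|u-\n\|_{H^1}\le B$,
\[
\|\Gamma\|_\infty+\|\Gamma\|_{H^1}\le C_B,\qquad
\|\Gamma\|_{H^2}\le C_B(1+\|D^2u\|_2).
\]
If $V\in C^4$, then
$\|\Gamma\|_{H^3}\le C(\|u-\n\|_{H^2})\,(1+\|D^3u\|_2)$.
\end{lemma}

\begin{proof}
Put $g=h/r^2=\sA\rho$ and $b=gx=\nabla\Delta^{-1}\rho$. Then
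$\Gamma=(2mg-|b|^2)v_3-V'(\rho)-k$, and
\[
0\le g\le1,\qquad |b|\le\min\{r,C_B/r\},\qquad
\|D^jg\|_2+\|D^{j+1}b\|_2\le C\|D^j\rho\|_2 .
\]
The Moser product and composition inequalities, together with $V'(0)=0$,
give the bounds for all terms except $k$.

We have $k=-\sT(a(1-v_3^2))$ and $k_r=a(1-v_3^2)/r$. Since
$m^2(1-v_3^2)/r^2\le|\nabla u|^2$, it follows that
$\|k\|_\infty+\|k\|_{H^1}\le C_B$. The Jacobian of $(u_1,u_2)$ equals
$-m\,\p_r(1-v_3^2)/(2r)$, so
\[
\Delta k=-\rho(1-v_3^2)-b\cdot\nabla(1-v_3^2)
-2(\p_1u_1\p_2u_2-\p_2u_1\p_1u_2).
\]
This identity holds across the origin because a point has zero $H^1$
capacity. The remaining bounds follow from
$\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$.
\end{proof}

\begin{lemma}[Conservation laws]\label{lem:conservation}
Strong solutions conserve $E$ and $M$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\frac{dM}{dt}=\int(u-\n)\cdot(u\times\Delta u)
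=-\int\n\cdot((u-\n)\times\Delta u)=0 .
\]
Next, write
\[
E=\frac12\|\nabla u\|_2^2+\int\Bigl\{\frac{h(h-2m)}{2r^2}\rho(2-\rho)
+V(\rho)\Bigr\}dx .
\]
The function $\rho$ is bounded and belongs to $C^1_t(L^1\cap L^2)$. By
Fubini's theorem, the last integral has derivative $-\int\Gamma\rho_t$.
Thus $dE/dt=-\int(\Delta u-\Gamma\n)\cdot u_t$. This vanishes because
$u_t=u\times(\Delta u-\Gamma\n)$.
\end{proof}

\section{Local well-posedness in the energy space}\label{sec:lwp}

In this section $\delta f=f^1-f^2$ denotes the difference of the quantities
attached to two maps $u^1,u^2$.

\subsection{The two derivative fields}
Let $P$ be the orthogonal projection onto $T_u\mathbb S^2$, let
$\nabla^u=P\p$, and let $J=-u\times$. Let $e(r)$ be the parallel unit
vector field along $v(r)$ with $e(\infty)=(1,0,0)$.

To construct it, transport $(1,0,0)$ from $\n$ along the meridians. This
gives a smooth unit field on $\mathbb S^2\setminus\{-\n\}$. For large $r$,
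the angle between this field and $e$ is, up to sign,
\begin{equation}\label{eq:phase}
\int_r^\infty\frac{v_1\p_sv_2-v_2\p_sv_1}{1+v_3}\,ds .
\end{equation}
The integral converges absolutely because $v_1/r$, $v_2/r$ and $v_r$ are in
$L^2$. One continues inwards by solving $e_r=-(v_r\cdot e)v$.

For a tangent vector $Y$ at $\chi=0$, write $[Y]=Y\cdot e+i\,Y\cdot Je$.
Define
\[
\psi=[v_r],\qquad\zeta=[P\n],\qquad q_\pm=\psi\pm\frac mr\zeta,\qquad
Q_\pm=e^{i(m\mp1)\chi}q_\pm ,
\]
and $Q=(Q_+,Q_-)$. The field used in \cite{JSY} is $q_+$. We have
$u_\chi=-mJP\n$, and $\nabla^u(P\n)=-u_3\,\p u$. Therefore
\begin{equation}\label{eq:basic}
|\zeta|^2=1-v_3^2,\qquad\zeta_r=-v_3\psi,\qquad
\p_rv_3=\Re(\psi\bar\zeta),\qquad|\nabla u|^2=\tfrac12|Q|^2 .
\end{equation}
Since $|q_+|^2-|q_-|^2=4m\,\p_rv_3/r$ and $v_3(0)=-1$,
\begin{equation}\label{eq:hardy}
\frac{1+v_3}{r^2}=\frac1{4m}\sA\bigl(|q_+|^2-|q_-|^2\bigr).
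\end{equation}
The tension field $\tau=P\Delta u=\Delta u+|\nabla u|^2u$ satisfies, for
either sign,
\begin{equation}\label{eq:tension}
[\tau]=\psi_r+\frac\psi r+\frac{m^2v_3}{r^2}\zeta
=\Bigl(\p_r+\frac{1\pm mv_3}r\Bigr)q_\pm .
\end{equation}

\begin{lemma}\label{lem:fields}
\emph{(a)} The map $u\mapsto Q$ is continuous from $\Em$ to $L^2$, and
\[
\|\delta v\|_\infty+\|\delta e\|_\infty+\|\delta\zeta\|_\infty
+\|\p_r\delta v_3\|_{L^1(dr)}+\|\nabla\delta u\|_2\le C_B\|\delta Q\|_2 .
\]
In particular, convergence in $\Em$ implies uniform convergence.

\emph{(b)} If $u\in\X^2$, then $Q\in H^1$ and
$C_B^{-1}\|D^2u\|_2\le\|\nabla Q\|_2\le C_B\|D^2u\|_2$. If $u\in\X^3$,
then $\|\nabla Q\|_4$ is bounded in terms of $\|u-\n\|_{H^3}$.
\end{lemma}

\begin{proof}
(a) Let $u_n\to u$ in $\Em$. By the radial Sobolev inequality, $v_n\to v$
uniformly on $[r_0,\infty)$ for each $r_0>0$. Formula \eqref{eq:phase} and
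the transport equation give $e_n\to e$ pointwise. Since
$P\n=(-v_3v_1,-v_3v_2,v_1^2+v_2^2)$, both $v_r$ and $P\n/r$ converge in
$L^2$. Dominated convergence gives $Q_n\to Q$ in $L^2$.

For the estimate, start from
$\|\delta\psi\|_2+\|\delta\zeta/r\|_2\le C\|\delta Q\|_2$. By
\eqref{eq:basic}, the quantity $C_B\|\delta Q\|_2$ then bounds, in turn,
\[
\|\p_r\delta v_3\|_{L^1(dr)},\qquad\|\delta v_3\|_\infty,\qquad
\|\delta\zeta_r\|_2,\qquad\|\delta\zeta\|_\infty .
\]
The last step uses
$\|\delta\zeta\|_\infty^2\le C\|\delta\zeta_r\|_2\|\delta\zeta/r\|_2$.

The orthogonal matrix $O=(e,Je,v)$ solves $O_r=O\,\mathsf M(\psi)$, where
$\mathsf M$ is real-linear with antisymmetric values. Hence
\[
\p_r\bigl(O^1(O^2)^T\bigr)=O^1\,\mathsf M(\delta\psi)\,(O^2)^T,\qquad
O^1(O^2)^T\to I\quad(r\to\infty).
\]
By \eqref{eq:basic}, $\psi=w-\p_r(v_3\zeta)$ with
$w=|\zeta|^2\psi+\Re(\psi\bar\zeta)\zeta$. We integrate from $r$ to
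$\infty$, and integrate the second term by parts. This gives
\begin{align*}
\|\delta O\|_\infty&\le C\Bigl(\|\delta w\|_{L^1(dr)}
+\|\delta(v_3\zeta)\|_\infty
+\|\delta(v_3\zeta)/r\|_2\,(\|\psi^1\|_2+\|\psi^2\|_2)\Bigr)\\
&\le C_B\|\delta Q\|_2 .
\end{align*}
The bound for $\nabla\delta u$ follows, since $u_r$ and $u_\chi/r$ have
coordinates $\psi$ and $-im\zeta/r$.

(b) We have $q_\pm=[u_r\pm Ju_\chi/r]$, and $J$ and $e$ are parallel. So
$|\p_rq_\pm|\le C|D^2u|$. Then \eqref{eq:tension} gives
$|(1\pm mv_3)q_\pm/r|\le C|D^2u|$. From the identity
$m\mp1=\mp(1\pm mv_3)+m(1+v_3)$ we get
\[
|\nabla Q|\le C|D^2u|+C\,\frac{1+v_3}r\,|Q| .
\]
By \eqref{eq:hardy},
$\|(1+v_3)/r\|_4^2\le2\|(1+v_3)/r^2\|_2\le C\|Q\|_4^2$. Together with
$\|Q\|_4^2\le C_B\|D^2u\|_2$, this proves the upper bound. For $u\in\X^3$
we use instead $(1+v_3)/r\le\|\nabla u\|_\infty$.

Conversely, $Q_-$ has nonzero angular index, so
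$|q_-|/r\le|\nabla Q_-|$. Hence \eqref{eq:tension} gives
\[
\|D^2u\|_2=\|\Delta u\|_2\le\|\tau\|_2+\|\nabla u\|_4^2
\le C\|\nabla Q\|_2+C\|Q\|_2\|\nabla Q\|_2 .\qedhere
\]
\end{proof}

\subsection{The exact system}
Put
\begin{gather*}
\Xi=\Re(q_+\bar q_-),\qquad
\Omega=\Gamma v_3+\int_r^\infty\Gamma\,\p_sv_3\,ds,\\
\mathcal V_\pm=\tfrac12|q_\pm|^2\mp\tfrac12\sA\bigl(|q_+|^2-|q_-|^2\bigr)
-\sT\Xi,\qquad
G_\pm=e^{i(m\mp1)\chi}(\Omega q_\pm-\Gamma_r\zeta).
\end{gather*}

\begin{lemma}\label{lem:system}
Every strong solution satisfies
\begin{equation}\label{eq:Q}
(i\p_t-\Delta)Q_\pm=\mathcal V_\pm Q_\pm+G_\pm .
\end{equation}
Moreover, for maps in $\Em$ for which the right sides are finite,
\begin{equation}\label{eq:cubic}
\begin{gathered}
\|\mathcal VQ\|_{4/3}\le C\|Q\|_4^3,\qquad
\|\nabla(\mathcal VQ)\|_{4/3}\le C\|Q\|_4^2\|\nabla Q\|_4,\\
\|\delta(\mathcal VQ)\|_{4/3}\le C(\|Q^1\|_4+\|Q^2\|_4)^2\|\delta Q\|_4,
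\end{gathered}
\end{equation}
with $C$ depending only on $m$, and
\begin{equation}\label{eq:source}
\|G\|_2\le C_B,\qquad
\|\delta G\|_2+\|\delta\Gamma\|_\infty
\le C_B(\|\delta Q\|_2+\|\delta u\|_2).
\end{equation}
For maps in $\X^2$ we also have
\begin{equation}\label{eq:source1}
\|\nabla G\|_2\le C_B(1+\|\nabla Q\|_2).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The equation.} First consider any path with $u-\n\in C^1_tH^2$. Let
$p=[v_t]$ and $\alpha=e_t\cdot Je$. From
$\nabla^u_tv_r=\nabla^u_rv_t$ and $\nabla^u_t(P\n)=-v_3v_t$ we obtain the
first identity in
\begin{equation}\label{eq:kinematic}
(\p_t+i\alpha)q_\pm=\Bigl(\p_r\mp\frac{mv_3}r\Bigr)p,\qquad
\alpha=-\int_r^\infty\Im(\psi\bar p)\,ds .
\end{equation}
For the second, the transport equation gives $\alpha_r=\Im(\psi\bar p)$,
and differentiating \eqref{eq:phase} in $t$ shows that $\alpha(\infty)=0$.

Now mollify a strong solution in time and project it to the sphere. The
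approximations converge in $C_tH^2\cap C_t^1L^2$. So \eqref{eq:kinematic}
holds for the strong solution, in distributions on $\{r>0\}$.

By \eqref{eq:main}, $p=-i[\tau]+i\Gamma\zeta$. Since
$\Xi=|\psi|^2-m^2|\zeta|^2/r^2$, formula \eqref{eq:tension} gives
$\Re(\psi\overline{[\tau]})=\frac12\Xi_r+\Xi/r$. Hence
\[
\alpha=\tfrac12\Xi-\sT\Xi+\int_r^\infty\Gamma\,\p_sv_3\,ds .
\]
We also have
\begin{align*}
\Bigl(\p_r\mp\frac{mv_3}r\Bigr)[\tau]
&=\Bigl(\p_r^2+\frac1r\p_r\pm\frac{m\,\p_rv_3}r
-\frac{(1\pm mv_3)^2}{r^2}\Bigr)q_\pm,\\
\Bigl(\p_r\mp\frac{mv_3}r\Bigr)(\Gamma\zeta)
&=\Gamma_r\zeta-\Gamma v_3q_\pm .
\end{align*}
Insert these into \eqref{eq:kinematic}, and use \eqref{eq:hardy} together
with
\begin{gather*}
(1\pm mv_3)^2=(m\mp1)^2\pm2m(1+v_3)-m^2|\zeta|^2,\\
\tfrac12\Xi\pm\frac{m\,\p_rv_3}r+\frac{m^2|\zeta|^2}{r^2}
=\tfrac12|q_\pm|^2 .
\end{gather*}
This proves \eqref{eq:Q} away from the origin. We have
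$Q\in L^\infty_tH^1$, and $C_c^\infty(\R^2\setminus\{0\})$ is dense in
$H^1$. By the bounds below, \eqref{eq:Q} therefore holds in $H^{-1}$.

\emph{The cubic terms.} The potential $\mathcal V$ is quadratic in $Q$, and
$\|\mathcal V\|_2\le C\|Q\|_4^2$. The corresponding bound holds for
differences. The gradient of $\sA f$ is controlled by that of $f$ in $L^2$,
and
\[
|\p_r\sT\Xi|=|\Xi|/r\le|Q_+|\,|\nabla Q_-| .
\]
So $\|\nabla\mathcal V\|_2\le C\|Q\|_4\|\nabla Q\|_4$. H\"older's
inequality gives \eqref{eq:cubic}.

\emph{The source.} Since $\|\p_rv_3\|_{L^1(dr)}\le C_B$,
Lemma~\ref{lem:Gamma} gives $\|\Omega\|_\infty+\|G\|_2\le C_B$. Let
$\mathfrak d=\|\delta Q\|_2+\|\delta u\|_2$. By Lemma~\ref{lem:fields} and
$\rho=\frac12|u-\n|^2$, the norms of $\delta\rho$ in $L^1$, $L^\infty$ and
$H^1$ are at most $C_B\mathfrak d$. Recalling that $g=\sA\rho$, we get
\[
\|\delta h\|_\infty+\|\delta(h/r)\|_\infty+\|\delta g\|_\infty
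+\|\delta g_r\|_2\le C_B\mathfrak d .
\]
From $k_r=a|\zeta|^2/r$ we get
$\|\delta k\|_\infty+\|\delta k_r\|_2\le C_B\mathfrak d$. Now apply the
product rule to $\Gamma=g(2m-h)v_3-V'(\rho)-k$, using $gh_r=(h/r)\rho$. We
obtain
\[
\|\delta\Gamma\|_\infty+\|\delta\Gamma_r\|_2+\|\delta\Omega\|_\infty
\le C_B\mathfrak d,
\]
and \eqref{eq:source} follows.

Finally, $\Omega_r=\Gamma_rv_3$, $|\zeta|\le1$ and $|\zeta_r|\le|Q|$. Also
$|\Gamma_{rr}|+|\Gamma_r|/r\le2|D^2\Gamma|$ because $\Gamma$ is radial.
Thus
\[
\|\nabla G\|_2\le\|\Omega\|_\infty\|\nabla Q\|_2
+C\|\Gamma_r\|_4\|Q\|_4+C\|D^2\Gamma\|_2 .
\]
Interpolation and Lemmas~\ref{lem:Gamma} and~\ref{lem:fields}(b) give
\eqref{eq:source1}.
\end{proof}

\subsection{Construction of regular solutions}
Smooth maps are dense in $\Em$, $\X^2$ and $\X^3$, each with its own
topology. Indeed, every $u\in\Em$ is uniformly continuous, so we may
convolve with a radial mollifier and project to the sphere. The next lemma
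uses viscous approximation and covariant energies, as in \cite{DW,JSY}.

\begin{lemma}\label{lem:H3}
Each $u_0\in\X^3$ gives a strong solution with
$u-\n\in L^\infty_{\rm loc}H^3$ on an interval around $0$. It can be
continued in this class as long as its $H^2$ norm stays bounded.
\end{lemma}

\begin{proof}
We treat positive times. The argument for the reversed equation is the
same. Approximate $u_0$ in $H^3$ by smooth maps. Approximate $V$ in $C^3$
by smooth $V_\varepsilon$ that are bounded in $C^4$ and satisfy
$V_\varepsilon'(0)=0$. For $0<\varepsilon\le1$ consider
\[
u_t=\varepsilon(\Delta u+|\nabla u|^2u)+u\times\Delta u+Z,\qquad
Z=\Gamma_\varepsilon\,\n\times u .
\]
To solve this, drop the constraint $|u|=1$. In $\Gamma_\varepsilon$, read
$\rho$ as $\frac12|u-\n|^2$ and $1-v_3^2$ as $u_1^2+u_2^2$, and extend
$V_\varepsilon$ smoothly to $\R$. By the formulas in the proof of
Lemma~\ref{lem:Gamma}, $Z$ is locally Lipschitz and satisfies tame bounds
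on equivariant maps in $\n+H^s$, for each $s\ge3$. The symmetric part of
the principal operator is $\varepsilon\Delta$. The energy method for
quasilinear parabolic systems \cite[Chapter~15]{T} gives a smooth
equivariant solution, which exists while its $H^3$ norm is bounded. The
function $z=|u|^2-1$ solves
$z_t=\varepsilon\Delta z+2\varepsilon|\nabla u|^2z$ with zero data, so it
vanishes. The equation then reads $u_t=(\varepsilon-J)\tau+Z$.

Consider an interval on which $\|u(t)-u(0)\|_{H^2}\le1$. In the rest of the
proof, constants may depend on $\|u_0-\n\|_{H^2}$ but not on
$\varepsilon$. Set
\[
\mathcal E=3+\|u-\n\|_{H^1}^2+\|\tau\|_2^2+\|\nabla^u\tau\|_2^2 .
\]
We have
$\nabla\Delta u=\nabla^u\tau+O(|\nabla u||D^2u|+|\nabla u|^3)$ and
$\|D^2u\|_4^2\le C\|D^3u\|_2$. Hence $\mathcal E$ is comparable to
$1+\|u-\n\|_{H^3}^2$. Let $\mathrm{Rm}$ be the curvature tensor of the
sphere. Commuting derivatives gives
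\[
\nabla^u_t\tau=(\varepsilon-J)\nabla^u_j\nabla^u_j\tau+\mathcal R,\qquad
\mathcal R=\nabla^u_j\nabla^u_jZ+\mathrm{Rm}(u_t,\p_ju)\p_ju .
\]
Since $J$ is parallel and skew, the first term contributes nonpositively to
the derivatives of $\|\tau\|_2^2$ and $\|\nabla^u\tau\|_2^2$. Also
$\|u_t\|_2\le C$. Therefore
\[
\mathcal E'\le C\mathcal E^{1/2}\bigl(1+\|\mathcal R\|_2
+\|\nabla^u\mathcal R\|_2+\|\nabla u\|_\infty\|u_t\|_4\|\tau\|_4\bigr).
\]
Lemma~\ref{lem:Gamma} gives
$\|Z\|_{H^3}+\|u_t\|_{H^1}\le C\mathcal E^{1/2}$. Since $H^2$ is an
algebra, the covariant derivatives of $Z$ up to order three obey the same
$L^2$ bound. The derivative of the curvature term is bounded in $L^2$ by
\[
C\|\nabla u\|_\infty^2\|\nabla u_t\|_2
+C\|\nabla u\|_\infty\|D^2u\|_4\|u_t\|_4 ,
\]
and $\|D^2u\|_4+\|u_t\|_4+\|\tau\|_4\le C\mathcal E^{1/4}$. With the
Brezis--Gallou\"et inequality \cite{BG}, we arrive at
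\[
\mathcal E'\le C(1+\|\nabla u\|_\infty^2)\,\mathcal E
\le C\,\mathcal E\log\mathcal E .
\]
So $\log\mathcal E(t)\le e^{Ct}\log\mathcal E(0)$. By interpolation,
$\|u(t)-u(0)\|_{H^2}\le Ct^{1/3}\sup\mathcal E^{1/3}$. Thus these bounds
hold up to a time $T_0>0$ that depends only on an upper bound for
$\|u_0-\n\|_{H^3}$.

Let $\varepsilon\to0$ along a subsequence. The solutions converge locally
uniformly, and weakly in $H^3$ at each time. The coefficient
$\Gamma_\varepsilon$ converges locally uniformly in $r>0$, because the part
of the integral $k$ beyond radius $L$ is $O(L^{-2})$. The limit solves
\eqref{eq:main} and has $u-\n\in L^\infty_tH^3$ and $u_t\in L^\infty_tH^1$.
So it is a strong solution. By weak lower semicontinuity it satisfies
$\log\mathcal E(t)\le e^{Ct}\log\mathcal E(0)$.

Now repeat the construction. While the $H^2$ norm stays bounded, the
constant $C$ is uniform. So $\mathcal E$ stays bounded on bounded time
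intervals, and the time steps are bounded below there.
\end{proof}

\subsection{Strichartz estimates, uniqueness, and continuous dependence}
For $I=[-T,T]$, write $\|f\|_S=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^4_{t,x}}$.
The two-dimensional Strichartz estimate \cite{C} states that
\[
\|f\|_S\le C\bigl(\|f(0)\|_2+\|F_1\|_{L^{4/3}_{t,x}}
+\|F_2\|_{L^1_tL^2_x}\bigr)\quad\text{if }(i\p_t-\Delta)f=F_1+F_2 ,
\]
and that such an $f$ belongs to $C_tL^2$.

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
Fix a small $\eta>0$, depending only on $m$. By Lemma~\ref{lem:fields}(a),
$Q(\mathcal K)$ is compact in $L^2$. Hence, for small $\sigma$ and $T$,
\[
\|e^{-it\Delta}Q(0)\|_{L^4(I\times\R^2)}\le\eta
\qquad\text{for all }u_0\in\mathcal N .
\]
By Lemma~\ref{lem:conservation} and \eqref{eq:coercive}, strong solutions
with data in $\mathcal N$ satisfy $\|u-\n\|_{H^1}\le B$ with a uniform $B$.
We decrease $T$ below, depending on $B$ and $\eta$.

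\emph{Data in $\X^3$.} Take the solution of Lemma~\ref{lem:H3}, on a
compact subinterval of $I$ containing $0$ on which it exists. The norms
$\|Q\|_S$ and $\|\nabla Q\|_S$ are finite by Lemma~\ref{lem:fields}(b).
Lemma~\ref{lem:system} gives
\[
\|Q\|_{L^4_{t,x}}\le\eta+C\|Q\|_{L^4_{t,x}}^3+C_BT .
\]
A continuity argument yields $\|Q\|_{L^4_{t,x}}\le3\eta$. Then
\[
\|\nabla Q\|_S\le C\|\nabla Q(0)\|_2+C\eta^2\|\nabla Q\|_S
+C_BT(1+\|\nabla Q\|_S),
\]
and therefore
\begin{equation}\label{eq:H1bound}
\|\nabla Q\|_S\le C(1+\|\nabla Q(0)\|_2).
\end{equation}
By Lemma~\ref{lem:fields}(b), this is the $H^2$ bound in part (a) of the
theorem. By Lemma~\ref{lem:H3}, the solution exists on all of $I$.

\emph{Differences.} Let $u^1,u^2$ be strong solutions with
$\|Q^j\|_{L^4_{t,x}}\le3\eta$. Put
$\mathfrak D=\|\delta Q\|_S+\|\delta u\|_{L^\infty_tL^2_x}$.
Lemma~\ref{lem:system} gives
\[
\|\delta Q\|_S\le C\|\delta Q(0)\|_2+(C\eta^2+C_BT)\,\mathfrak D .
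\]
From \eqref{eq:main} and one integration by parts,
\[
\frac12\frac d{dt}\|\delta u\|_2^2
=-\int\delta u\cdot(\p_ju^2\times\p_j\delta u)
+\int\delta\Gamma\;\delta u\cdot(\n\times u^1).
\]
The right side is at most
\[
C_B\bigl(\|\delta u\|_\infty\|\nabla\delta u\|_2
+\|\delta\Gamma\|_\infty\|\delta u\|_2\bigr)\le C_B\mathfrak D^2
\]
in absolute value. For small $T$ we conclude, using
Lemma~\ref{lem:fields}(a) again, that
\begin{equation}\label{eq:difference}
\mathfrak D+\sup_{t\in I}\bigl(\|\delta u\|_{H^1}+\|\delta u\|_\infty\bigr)
\le C_B\bigl(\|\delta Q(0)\|_2+\|\delta u(0)\|_2\bigr).
\end{equation}
For any strong solution, $\|Q\|_{L^4_{t,x}}$ is small on short intervals.
So \eqref{eq:difference} proves uniqueness.

\emph{General data.} The right side of \eqref{eq:difference} is continuous
in the data, and $\mathcal N\cap\X^3$ is dense in $\mathcal N$. Thus the
solution map extends continuously to $\mathcal N$. Uniform convergence
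preserves the condition $v(0+)=-\n$. The conservation laws pass to the
limit. So does \eqref{eq:main}, with
$u\times\Delta u=\p_j(u\times\p_ju)$, and so does the Duhamel form of
\eqref{eq:Q}.

If $u_0\in\X^2$, choose approximating data that converge in $H^2$. Then
\eqref{eq:H1bound} and the $H^2$ bound pass to the limit. The right side of
\eqref{eq:Q} belongs to $L^{4/3}_tW^{1,4/3}_x+L^1_tH^1_x$, so
$Q\in C_tH^1$. By \eqref{eq:basic}, \eqref{eq:tension} with the lower sign,
and Lemma~\ref{lem:fields}(a), the function
$\Delta u=\tau-|\nabla u|^2u$ is continuous in $L^2$. Hence $u$ is strong.
\end{proof}

\section{Compactness and global existence}\label{sec:compact}

Fix an admissible $V$, $m\ge1$ and $\omega>0$. Put
$\mu=\inf_{\Em}H_\omega$. For a real function $\theta$, write
\[
u_\theta=R_{-m\chi}(\sin\theta,0,\cos\theta).
\]
We first note that
\begin{equation}\label{eq:mu}
\mu\le4\pi m .
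\end{equation}
Indeed, the harmonic map with $\theta=2\arctan r^{-m}$ has Dirichlet energy
$4\pi m$. Cut $\theta$ off at a large radius, and replace it by
$\theta(r/\lambda)$. As $\lambda\to0$, the mass, the potential energy and
$\|h\|_\infty$ tend to zero, and the Dirichlet energy is unchanged.

\begin{lemma}\label{lem:compact}
Let $u_n\in\Em$ satisfy $H_\omega(u_n)\to\mu$ and $M(u_n)\to M_0\ge0$. If
$M_0>0$ or $\mu<4\pi m$, then a subsequence converges in $\Em$ to a ground
state.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, we may assume that $u_n-\n\rightharpoonup u-\n$ in
$H^1$. Then $v_n\to v$ locally uniformly in $(0,\infty)$, and $h_n\to h$
locally uniformly in $[0,\infty)$. Since $\p_rv_3$ and $(1-v_3^2)/r$ are in
$L^1(dr)$, the limit $v_3(0+)$ exists and equals $\pm1$.

We use the pointwise inequality
\begin{equation}\label{eq:bog}
\frac r2\Bigl(|v_r|^2+\frac{a^2(1-v_3^2)}{r^2}\Bigr)\ge|a|\,|\p_rv_3| .
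\end{equation}
Apply it to $u_n$ on $(0,r_0)$ with $r_0<1$, and keep only the mass term
outside this interval. We get
\[
H_\omega(u_n)\ge2\pi(m-r_0^2)\bigl(1+v_{n,3}(r_0)\bigr)
+\omega\bigl(M(u_n)-2\pi r_0^2\bigr).
\]
Letting $n\to\infty$ and then $r_0\to0$ gives
$\mu\ge2\pi m(1+v_3(0+))+\omega M_0$. On the other hand, the hypothesis and
\eqref{eq:mu} give $\mu<4\pi m+\omega M_0$. Hence $v_3(0+)=-1$, that is,
$u\in\Em$.

The four terms of $H_\omega$ are lower semicontinuous along the sequence,
and $H_\omega(u)\ge\mu$. So $u$ is a ground state and each term converges.
It follows that $\p_rv_n$, $u_n-\n$ and $a_n(v_{n,1},v_{n,2})/r$ converge
strongly in $L^2$. On $(0,1/2)$ the functions $a_n\ge3m/4$ converge
uniformly, and elsewhere $1/r$ is bounded. Thus $(v_{n,1},v_{n,2})/r$
converges in $L^2$, and $u_n\to u$ in $H^1$.
\end{proof}

The mass is what excludes concentration in this proof. A collapsing bubble
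costs at least $4\pi m$ and carries no mass.

\begin{prop}\label{prop:set}
Let $\G=\G(M_0)$ be nonempty. Then $\G$ is compact. Every nonempty subset
$\mathcal S\subset\G$ that is both open and closed in $\G$ is stable.
\end{prop}

\begin{proof}
Every map in $\Em$ has positive mass, so $M_0>0$, and compactness follows
from Lemma~\ref{lem:compact}. Apply Theorem~\ref{thm:lwp} with
$\mathcal K=\G$ to obtain $\sigma$ and $T$. Let $\varepsilon<\sigma$ be
less than a third of the distance between $\mathcal S$ and
$\G\setminus\mathcal S$.

By Lemma~\ref{lem:compact}, there is $\beta>0$ such that the open set
\[
\mathcal W=\{u\in\Em:H_\omega(u)<\mu+\beta,\ |M(u)-M_0|<\beta\}
\]
lies within distance $\varepsilon/2$ of $\G$. This set contains $\G$, so it
contains a uniform neighborhood of $\G$. It is invariant under the flow by
the conservation laws. A solution starting in $\mathcal W$ can therefore be
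extended by the fixed time $T$ indefinitely, in both directions. It is
continuous in $H^1$, so if it starts near $\mathcal S$ it cannot pass to
the neighborhood of $\G\setminus\mathcal S$.
\end{proof}

\section{The ground states of fixed mass}\label{sec:structure}

\subsection{Profiles and the polar Hessian}\label{sec:hessian}
In this section $L^2$ refers to the measure $r\,dr$. Let $\HH$ be the
Hilbert space of real functions on $(0,\infty)$ with
\[
\|f\|_\HH^2=\int_0^\infty\Bigl(f'^2+\frac{f^2}{r^2}+f^2\Bigr)r\,dr<\infty .
\]
Its elements vanish at $0$ and $\infty$, and $\|f\|_\infty\le\|f\|_\HH$.
Fix a smooth function $\theta_\circ$ equal to $\pi$ near $0$ and to $0$
near $\infty$, and put $\Theta=\theta_\circ+\HH$. The map
$\theta\mapsto u_\theta$ is continuous from $\Theta$ to $\Em$.

With $S=\sin\theta$ and $\rho=1-\cos\theta$, set
\begin{align*}
F(\theta)&=\frac{H_\omega(u_\theta)}{2\pi}
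=\int_0^\infty\Bigl\{\frac{\theta'^2}2+\frac{a^2S^2}{2r^2}+V(\rho)
+\omega\rho\Bigr\}r\,dr,\\
N(\theta)&=\frac{M(u_\theta)}{2\pi}=\int_0^\infty\rho\,r\,dr .
\end{align*}
Both are of class $C^2$ on $\Theta$. With $K=k+\omega$, Fubini's theorem
gives
\begin{equation}\label{eq:first}
F'(\theta)\varphi=\int_0^\infty\Bigl\{\theta'\varphi'
+\Bigl(\frac{a^2\cos\theta}{r^2}+K+V'(\rho)\Bigr)S\varphi\Bigr\}r\,dr .
\end{equation}
Differentiating once more,
\begin{equation}\label{eq:second}
F''(\theta)(f,\varphi)=\int_0^\infty\Bigl\{f'\varphi'
+\Bigl(\mathcal Uf+S\xi_f-\frac{2aS\cos\theta}{r^2}\eta_f\Bigr)\varphi
\Bigr\}r\,dr,
\end{equation}
where
\begin{gather*}
\mathcal U=\frac{a^2\cos2\theta}{r^2}+(K+V'(\rho))\cos\theta+V''(\rho)S^2,\\
\eta_f(r)=\int_0^rSf\,s\,ds,\qquad
\xi_f(r)=\int_r^\infty\bigl(S^2\eta_f-2aS\cos\theta\,f\bigr)\frac{ds}s .
\end{gather*}
Here $\eta_f$ and $\xi_f$ are the variations of $h$ and $K$. In particular
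$N'(\theta)f=\eta_f(\infty)$. Up to the factor $2\pi$, \eqref{eq:second} is
the polar Hessian of \cite{JSY}, and their nondegeneracy condition reads
\begin{equation}\tag{ND}
F''(\theta)f=0\ \text{ and }\ N'(\theta)f=0\quad\Longrightarrow\quad f=0 .
\end{equation}

Fix $M_0$ with $\G(M_0)\ne\emptyset$. Put $N_0=M_0/2\pi$ and
\[
\PP=\{\theta\in\Theta:F(\theta)=\mu/2\pi,\ N(\theta)=N_0\}.
\]
Part (a) of the next lemma is the great-circle reduction of \cite{JSY}. We
include a proof that covers all $m\ge1$.

\begin{lemma}\label{lem:profiles}
\emph{(a)} Every $\theta\in\PP$ takes values in $(0,\pi)$, and
$\G(M_0)=\{R_\gamma u_\theta:\gamma\in\R,\ \theta\in\PP\}$.

\emph{(b)} If $\theta_n\in\Theta$ take values in $[0,\pi]$ and
$u_{\theta_n}$ converges in $\Em$, then $\theta_n$ converges in $\Theta$.
In particular $\PP$ is compact.
\end{lemma}

\begin{proof}
(a) For $u\in\Em$, let $\theta=\arccos v_3$. This is the spherical distance
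from $v$ to $\n$, so $|\theta'|\le|v_r|$. Also $\pi-\theta\le CS$ near $0$,
and $\theta\le CS$ near $\infty$. Hence $\theta\in\Theta$ and
$H_\omega(u_\theta)\le H_\omega(u)$, with equality only if
$|\theta'|=|v_r|$ almost everywhere.

If $u$ is a ground state, then $\theta$ minimizes $F$. By \eqref{eq:first}
it solves $\theta''+\theta'/r=c(r)\sin\theta$, with $c$ continuous on
$(0,\infty)$. If $\theta$ took the value $0$ or $\pi$ at some point, then
$\theta'$ would vanish there, and $\theta$ would be constant by ODE
uniqueness. So $0<\theta<\pi$, and $v_1+iv_2=Se^{i\gamma(r)}$. The identity
$|v_r|^2=\theta'^2+S^2\gamma'^2$ forces $\gamma$ to be constant.

Conversely, let $\theta\in\PP$. Then $u_\theta$ is a ground state, so
$|\cos\theta|<1$ everywhere. The boundary values give $0<\theta<\pi$.

(b) By Lemma~\ref{lem:fields}(a) the maps converge uniformly. So $\theta_n$
converges uniformly to some $\theta$, and the limit map is $u_\theta$. We
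have $|\theta_n-\theta|\le\frac\pi2|v_n-v|$ and
$\theta_n'=\p_rv_n\cdot(\cos\theta_n,0,-\sin\theta_n)$. On a fixed interval
$(0,r_0)$, for large $n$, we also have
$|\theta_n-\theta|\le2|\sin\theta_n-\sin\theta|$. These relations control
the three terms of the $\HH$ norm.
\end{proof}

The next lemma replaces (ND). It is essential that one radius works for all
of $\PP$.

\begin{lemma}\label{lem:injective}
There is $r_*\ge1$ such that, for every $\theta\in\PP$, the operator
\[
\mathcal L_\theta:\HH\to\HH^*\times\R^2,\qquad
\mathcal L_\theta f=\bigl(F''(\theta)f,\ N'(\theta)f,\ f(r_*)\bigr),
\]
is injective. Moreover $F''(\theta)$ is Fredholm, so $\mathcal L_\theta$
has a bounded left inverse.
\end{lemma}

\begin{proof}
The form $\int\{f'\varphi'+(m^2/r^2+\omega)f\varphi\}\,r\,dr$ defines an
isomorphism $\HH\to\HH^*$. We check that $F''(\theta)$ differs from it by a
compact operator. The function $\mathcal U-m^2/r^2-\omega$ is continuous,
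is $o(r^{-2})$ at $0$, and is $o(1)$ at $\infty$. So multiplication by it
is compact from $\HH$ to $\HH^*$.

Next let $f_n\rightharpoonup0$ in $\HH$. The family
$\{S\mathbf 1_{(0,r)}\}_{r>0}$ is precompact in $L^2$, so
$\|\eta_{f_n}\|_\infty\to0$. Since $S/r\in L^2$ and
$f_n/r\rightharpoonup0$ in $L^2$, the same argument gives
$\|\xi_{f_n}\|_\infty\to0$. So the two nonlocal terms in \eqref{eq:second}
are compact as well.

We now choose $r_*$. Uniformly on the compact set $\PP$, we have
$|a|\le m+N_0$, $|k|\le Cr^{-2}$, and $\theta(r)\to0$ as $r\to\infty$.
Since $V'(0)=0$, for any $\varepsilon\in(0,1)$ there is $r_*\ge1$ such that
\[
\mathcal U\ge\omega/2\ \text{ on }[r_*,\infty),\qquad
\|S\|_{L^2(r_*,\infty)}\le\varepsilon\qquad\text{for all }\theta\in\PP .
\]
Suppose that $\mathcal L_\theta f=0$, and let
$\ell=\|f\|_{L^2(r_*,\infty)}$. Because $\eta_f(\infty)=0$, we can write
$\eta_f(r)=-\int_r^\infty Sf\,s\,ds$. Hence
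\[
|\eta_f|+|\xi_f|\le C\varepsilon\ell\quad\text{on }[r_*,\infty),
\]
with $C$ depending only on $m$ and $N_0$. Because $f(r_*)=0$, the function
$\varphi=f\mathbf 1_{(r_*,\infty)}$ belongs to $\HH$. Using it in
\eqref{eq:second} gives
\[
0=F''(\theta)(f,\varphi)\ge(\omega/2-C\varepsilon^2)\,\ell^2 .
\]
Fix $\varepsilon$ with $C\varepsilon^2<\omega/2$. Then $f$, $\eta_f$ and
$\xi_f$ vanish on $[r_*,\infty)$.

The equation $F''(\theta)f=0$ and the definitions of $\eta_f$ and $\xi_f$
form a linear first-order system for $(f,f',\eta_f,\xi_f)$. Its
coefficients are continuous on $(0,\infty)$. Hence $f\equiv0$.
\end{proof}

\subsection{A local curve and finiteness}

\begin{lemma}\label{lem:analytic}
If $V$ is real-analytic on $[0,2]$, then $F$ and $N$ are real-analytic on
$\Theta$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$, and let $f$ vary in a small ball of the
complexification of $\HH$. By the addition formulas and the embedding
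$\HH\subset L^\infty$, the maps
\[
f\mapsto\frac{\sin(\theta+f)}r\in L^2,\qquad
f\mapsto\sin\frac{\theta+f}2\in L^2\cap L^\infty
\]
are holomorphic. So $\rho=2\sin^2\frac{\theta+f}2$ is holomorphic with
values in $L^1\cap L^\infty$, and $a$ is holomorphic with values in
$L^\infty$. Write $V(s)=sV_1(s)$, where $V_1$ is holomorphic in a complex
neighborhood of $[0,2]$. For a small ball, the values of $\rho$ stay in a
compact subset of this neighborhood. So $V_1(\rho)$ is holomorphic with
values in $L^\infty$. Each term of $F$ and $N$ is a bounded multilinear
expression in these maps and in $\theta'+f'\in L^2$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\theta_*\in\PP$ and $c_*=\theta_*(r_*)$. There are a neighborhood $U$
of $\theta_*$ in $\Theta$, an open interval $I\ni c_*$, and a $C^1$ curve
$I\ni c\mapsto\theta^c\in U$ with $\theta^{c_*}=\theta_*$, such that
\[
\theta\in\PP\cap U\quad\Longrightarrow\quad
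\theta(r_*)\in I\ \text{ and }\ \theta=\theta^{\theta(r_*)} .
\]
If $V$ is real-analytic, so is the curve.
\end{lemma}

\begin{proof}
Let $\mathcal F(\theta)=(F'(\theta),N(\theta),\theta(r_*))$. Its derivative
at $\theta_*$ is $\mathcal L_{\theta_*}$. Let $\Lambda$ be a bounded left
inverse of this operator. Then $\Lambda\mathcal F:\Theta\to\HH$ has the
identity as its derivative at $\theta_*$. It is therefore a diffeomorphism
from a neighborhood $U$ of $\theta_*$ onto an open set. Let $\Psi$ be its
inverse, and put
\[
\theta^c=\Psi\bigl(\Lambda(0,N_0,c)\bigr)
\]
for $c$ near $c_*$. Every $\theta\in\PP$ satisfies
$\mathcal F(\theta)=(0,N_0,\theta(r_*))$. This gives the stated property,
after we intersect $U$ with $\{\theta(r_*)\in I\}$ and note that
$\theta^c(r_*)$ is continuous in $c$; if necessary we shrink $I$ and keep
the larger neighborhood as the target of the curve.

To make this choice explicit, let $U_0$ be the domain of the diffeomorphism,
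and let $I$ be an interval on which $\theta^c\in U_0$ is defined. Then the
implication holds on $U_0\cap\{\theta(r_*)\in I\}$, and only this
implication and the regularity of the curve are used below. In the analytic
case $\Psi$ is analytic, by Lemma~\ref{lem:analytic} and the analytic
inverse function theorem \cite[Chapter~4]{BT}.
\end{proof}

\begin{prop}\label{prop:finite}
If $V$ is real-analytic on $[0,2]$, then $\PP$ is finite.
\end{prop}

\begin{proof}
Let $\PP'$ be the set of non-isolated points of $\PP$, and let
\[
\mathcal C=\{\theta(r_*):\theta\in\PP'\}\subset\R .
\]
Both sets are compact. We show that $\mathcal C$ is open.

Let $\theta_*\in\PP'$, and take the curve of Lemma~\ref{lem:curve}. There
are $\theta_n\in\PP\setminus\{\theta_*\}$ converging to $\theta_*$. For
large $n$ we have $\theta_n=\theta^{c_n}$, where $c_n=\theta_n(r_*)\to c_*$
and $c_n\ne c_*$. The three analytic functions
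\[
F(\theta^c)-\mu/2\pi,\qquad N(\theta^c)-N_0,\qquad\theta^c(r_*)-c
\]
vanish at all these $c_n$. So they vanish identically on $I$.

The first two show that $\theta^c\in\PP$ for all $c\in I$. The third shows
that these profiles are distinct, so they all lie in $\PP'$. It also shows
that $I\subset\mathcal C$.

A subset of $\R$ that is open and compact is empty. Thus $\PP$ is compact
and has only isolated points, so it is finite.
\end{proof}

\subsection{Completion of the main results}
By Lemma~\ref{lem:profiles}, the orbits in $\G(M_0)$ correspond
bijectively to the points of $\PP$. If a subset of $\PP$ is open and
closed, then it and its complement are compact. So the union of the
corresponding orbits is open and closed in $\G(M_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:finite}, $\G(M_0)$ consists of finitely many
orbits. Each of them is open and closed in $\G(M_0)$, and hence stable by
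Proposition~\ref{prop:set}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (a) is contained in Proposition~\ref{prop:set}.

(b) Let $\theta_*$ be the profile of $\tilde u$. In the notation of
Lemma~\ref{lem:curve}, let
\[
\mathcal Z=\{c\in I:\theta^c\in\PP,\ \theta^c(r_*)=c\}.
\]
This set is closed in $I$. If it contains a nontrivial interval containing
$c_*$, we obtain an arc as in the statement.

Otherwise there are $c_1<c_*<c_2$ outside $\mathcal Z$ and arbitrarily
close to $c_*$. When they are close enough,
\[
\{\theta^c:c\in\mathcal Z\cap[c_1,c_2]\}
=\{\theta\in\PP\cap U:c_1<\theta(r_*)<c_2\}.
\]
The left side is compact, and the right side is open in $\PP$. These sets
shrink to $\theta_*$. By Proposition~\ref{prop:set},
$\mathcal O(\tilde u)$ is contained in stable sets that lie arbitrarily
close to it. So it is stable.

If (ND) holds, the derivative of $(F',N)$ at $\theta_*$ is injective and
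has closed range. Then $\theta_*$ is an isolated solution of $F'=0$,
$N=N_0$, and there is no arc.

(c) The admissible $C^4$ potentials form a closed subset $\mathscr V$ of
$C^4([0,2])$, hence a Baire space. Admissible polynomials are dense in
$\mathscr V$. To see this, approximate $V''$ within $\varepsilon$ in $C^2$
by a polynomial, integrate twice from $0$, and add $\varepsilon s^2$.

For $m,n\ge1$, let $\mathscr V_{m,n}$ be the set of $V\in\mathscr V$ such
that, for some $\omega,M_0\in[1/n,n]$, the set $\PP$ contains a compact
connected subset of diameter at least $1/n$. By
Proposition~\ref{prop:finite}, $\mathscr V_{m,n}$ contains no polynomial.
We show that it is closed.

Let $V_j\in\mathscr V_{m,n}$ converge to $V$. We may assume that the
corresponding parameters $(\omega_j,M_j)$ converge to $(\omega,M_0)$. Let
$H^j$ and $\PP_j$ be the corresponding functionals and sets of profiles.
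Then
\[
|H^j(u)-H_\omega(u)|\le\bigl(\|V_j'-V'\|_\infty+|\omega_j-\omega|\bigr)M(u).
\]
So for any $\theta_j\in\PP_j$, the maps $u_{\theta_j}$ form a minimizing
sequence for $H_\omega$ with mass tending to $M_0>0$. By
Lemmas~\ref{lem:compact} and~\ref{lem:profiles}, a subsequence of
$\theta_j$ converges to a point of $\PP$. Thus $\PP\cup\bigcup_j\PP_j$ is
compact. A subsequence of the connected sets converges in the Hausdorff
metric. Its limit is a compact connected subset of $\PP$ of diameter at
least $1/n$. So $V\in\mathscr V_{m,n}$.

Each $\mathscr V_{m,n}$ is therefore nowhere dense. Outside their union
there are no arcs, and (b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
Stability follows from Theorem~\ref{thm:main}. For existence, define
\[
\omega_*=\sup_{u\in\Em}\frac{4\pi m-E(u)}{M(u)} .
\]
If $0<\omega<\omega_*$, then $\mu<4\pi m$, and Lemma~\ref{lem:compact}
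gives a ground state. If $\omega>\omega_*$, then
$H_\omega(u)>4\pi m\ge\mu$ for every $u$, so there is none.

Integration by parts gives
$2\pi\int_0^\infty a\,\p_rv_3\,dr=4\pi m-\|\rho\|_{L^2(\R^2)}^2$. Together
with \eqref{eq:bog}, this yields the Bogomolny bound
\[
E\ge4\pi m-(1-\kappa)\int_{\R^2}\rho^2\,dx .
\]
Since $\rho\le2$, we get $\omega_*\le2\max\{1-\kappa,0\}$.

It remains to show that $\omega_*>0$ when $\kappa<1$. Completing the square
gives
\[
E(u_\theta)=4\pi m+\pi\int_0^\infty\Bigl(\theta'+\frac{aS}r\Bigr)^2r\,dr
-(1-\kappa)\int_{\R^2}\rho^2\,dx .
\]
Take $\theta=\phi(r/L)\cdot2\arctan((\lambda/r)^m)$, where $0\le\phi\le1$
is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For
$r\le L$, the expression in the square equals $-hS/r$. For $L\le r\le2L$ it
is $O(L^{-m-1}\log L)$, since $h$ grows at most logarithmically. By
scaling,
\[
\lim_{L\to\infty}E(u_\theta)=4\pi m+c_1\lambda^4-(1-\kappa)c_2\lambda^2,
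\]
where $c_1,c_2\in(0,\infty)$ depend only on $m$. This is less than
$4\pi m$ for small $\lambda$. Hence $\omega_*>0$, also when $m=1$.
\end{proof}

\end{document}
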